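\documentclass[oneside,reqno,11pt]{amsart}

\usepackage[top=1in, bottom=1.1in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\AI}{A_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}

\title[Maurer-Cartan algebras via Nakayama's lemma]{Maurer-Cartan algebras of Lagrangians via Nakayama's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Hong realizes the Maurer-Cartan algebra of a compact Lagrangian $L$ inside a completion of the wrapped Floer cohomology of a Lagrangian $G$ dual to $L$. We give a short proof, in which the inverse of the Koszul map is written down on generators and Nakayama's lemma shows that it respects the relations. We also determine when the resulting subalgebra is proper, and show by an example that the embedding can fail if the ideal of relations is not closed up.
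\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A compact Lagrangian $L$ is deformed in the Fukaya category by the degree one solutions of the Maurer-Cartan equation \cite{FOOO}
\begin{equation}\label{eqn:mc}
m_1(b)+m_2(b,b)+m_3(b,b,b)+\cdots=0 .
\end{equation}
If the coefficients of $b=\sum x_iX_i$ are treated as noncommuting variables, as in \cite{CHL}, then \eqref{eqn:mc} becomes a finite list of power series $f_j$. The \emph{Maurer-Cartan algebra} $A_L$ is the quotient of the ring of series with bounded Novikov coefficients by the closed ideal that the $f_j$ generate. Allowing all formal series gives its formal version $\hat A_L$. In mirror symmetry, $A_L$ plays the role of the functions on a local chart, while global functions come from the wrapped Floer cohomology of a noncompact Lagrangian $G$.

The main result of Hong \cite[Theorems 1.2 and 5.4]{H} compares these two rings through the Koszul dual dga $\cA_L$ of $CF(L,L)$. We give an elementary proof of it in the following form.

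\begin{thm}[Proposition \ref{prop:kappa}, Theorem \ref{thm:main}]\label{thm:intro}
Let $L=\oplus_{i=1}^rL_i$ and $G=\oplus_{i=1}^rG_i$ be objects of the wrapped Fukaya category of a Liouville manifold. Suppose that $L$ is compact, $CF^{<0}(L,L)=0$, and $CF^0(L,L)$ is spanned by the units. Suppose also that $|G_i\cap L_j|=\delta_{ij}$, with intersection points of degree $0$.
\begin{enumerate}
\item[(a)] There is a natural $\AI$-homomorphism $\kappa:CW(G,G)\to\cA_L$.
\end{enumerate}
Assume further that $G$ generates (or just split-generates) $L$, and that $HW^{>0}(G,G)=0$. Let $\widehat{HW^0(G,G)}$ be the completion at the kernel of the augmentation given by $L$.
\begin{enumerate}
\item[(b)] $\kappa$ induces an isomorphism $\hat\kappa:\widehat{HW^0(G,G)}\to\hat A_L$.
\item[(c)] $\hat\kappa^{-1}$ embeds $A_L$ as a subalgebra of $\widehat{HW^0(G,G)}$. This subalgebra is proper if and only if the completion is infinite dimensional.
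\end{enumerate}
\end{thm}

The substance of the theorem is (b). In \cite[Propositions 5.2 and 5.3]{H}, the double Koszul dual of $CW(G,G)$ is compared with a completed cobar-bar construction by a pair of spectral sequences, and a third spectral sequence computes the $0$-th cohomology of the latter. None of this is needed here. By the Yoneda lemma, the linear part of $\kappa$ is a quasi-isomorphism. In the top two degrees this says that the two rings in (b) have the same generators, and that every Maurer-Cartan relation comes, to first order, from a relation in $HW^0(G,G)$ (Lemma \ref{lem:genrel}). Nakayama's lemma then gives (b) (Proposition \ref{prop:formal}). The argument deals with the map $\kappa$ itself, and produces its inverse.

The map $\kappa$ and the computation proving (a) are Hong's. The appeal to the Yoneda lemma is also his starting point, following Etg\"u and Lekili \cite{EtL}. The Nakayama step is modeled on Stallings' theorem \cite{St} that a group homomorphism which is bijective on $H_1$ and onto on $H_2$ induces isomorphisms modulo each term of the lower central series; see \cite{ES} for related results on algebras. Several forms of (b) predate \cite{H}. Segal \cite{Seg} proved it for ordinary augmented algebras by comparing deformation functors, and Booth \cite{Bo} gave a derived version using model categories. Chen's de Rham theorem for the fundamental group \cite{Ch} is its topological counterpart for cotangent bundles. For Koszul duality in Floer theory under simple connectivity hypotheses, see Ekholm and Lekili \cite{EkL}. We use none of these results.

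Part (c) differs from the wording of \cite{H} in two respects, and both changes are forced. First, the subalgebra is said there to be proper without restriction, which fails for $S^2\subset T^*S^2$ (see \ref{subsec:cot}). Second, \cite[Section 2.2]{H} describes the ideal of relations in two ways: as the closure of the ideal generated by the $f_j$, and as the set of sums $\sum\lambda\,wf_jw'$ over words $w,w'$ with bounded coefficients $\lambda$. We use the first description, with closure taken with respect to word length, as is done for formal series in \cite[Section 2.1]{HLT}. We prove that the two agree in many cases, including all embedded exact $L$ (Proposition \ref{prop:twoideals}). They do not agree in general, and with the second description the embedding statement is false (see \ref{subsec:plumb}).

\begin{center}
{\bf Notations}
\end{center}

We write $\Lambda$ for the Novikov field over $\mathbb C$ with parameter $T$, and $\Lambda_0$ for its valuation ring. A family in $\Lambda$ is \emph{bounded} if its valuations are bounded below. The base ring is $\Bbbk=\oplus_{i=1}^r\Lambda\pi_i$, where the $\pi_i$ are orthogonal idempotents. Tensor products and algebras are over $\Bbbk$. A \emph{basis} of a $\Bbbk$-bimodule $C$ is a $\Lambda$-basis each of whose members lies in some $\pi_iC\pi_j$, and lifts of a basis are chosen in the same way.

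\section{Maurer-Cartan algebra of a Lagrangian}\label{sec:mc}

We begin by fixing the Floer-theoretic setting, which is that of \cite{H}, and defining the algebras in Theorem \ref{thm:intro}.

\subsection{Floer complexes}
The wrapped Fukaya category over $\Lambda$ is taken to be a $\mathbb Z$-graded, strictly unital, filtered $\AI$-category with $m_0=0$. For a word $\bX=X_1\otimes\cdots\otimes X_k$ of composable morphisms, put $|\bX|'=\sum(|X_i|-1)$, $m(\bX)=m_k(X_1,\dots,X_k)$ and
$$\partial\bX=\sum(-1)^{|\bX^{(1)}|'}\,\bX^{(1)}\otimes m(\bX^{(2)})\otimes\bX^{(3)},$$
where the sum runs over the ways of cutting $\bX$ into three parts with $\bX^{(2)}$ nonempty. The $\AI$-relations read $m\circ\partial=0$.

Let $L=\oplus_iL_i$ be compact, possibly immersed with clean self-intersections. The complex $V=CF(L,L)$ is finite dimensional, and we assume $V^{<0}=0$ and $V^0=\Bbbk$. Fix a basis of $V^{>0}$ consisting of geometric generators, so that the structure constants lie in $\Lambda_0$. The bar complex is $BV=\oplus_{k\ge0}(V^{>0})^{\otimes k}$, with grading $|\cdot|'$ and differential $\partial$. It lies in nonnegative degrees.

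\subsection{Koszul dual dga and Maurer-Cartan relations}
Let $\hat\cA_L$ be the graded $\Lambda$-linear dual of $BV$. To each basis element $X$ we attach a variable $x$ of degree $1-|X|$, and we write $f\in\hat\cA_L$ as the series
$$f=\sum f(X_{i_1}\otimes\cdots\otimes X_{i_k})\,x_{i_k}\cdots x_{i_1},$$
whose constant term lies in $\Bbbk$. Multiplication of series and the differential $df=-(-1)^{|f|}f\circ\partial$ make $\hat\cA_L$ a dga in nonpositive degrees. Note that $d$ never shortens a word. The \emph{Koszul dual dga} $\cA_L$ is the sub-dga of series with bounded coefficients.

From now on $x_i$ and $y_j$ denote the variables attached to the basis elements $X_i\in V^1$ and $Y_j\in V^2$. Then $F:=\hat\cA_L^0$ is the completed path algebra on the $x_i$, and $f_j:=dy_j$ is the coefficient of $Y_j$ in \eqref{eqn:mc}. Let $I\subset F$ be the ideal of series without constant term. A word of degree $-1$ consists of one $y_j$ and some $x_i$'s, and $dx_i=0$. Hence the ideal
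$$J:=d\hat\cA_L^{-1}\subset I$$
consists of all possibly infinite sums $\sum\lambda\,wf_jw'$, where $w,w'$ are words in the $x_i$.

\begin{defn}\label{def:mc}
The formal Maurer-Cartan algebra is $\hat A_L=F/J$. The Maurer-Cartan algebra $A_L$ is the quotient of $\cA_L^0$ by the closure of the ideal generated by the $f_j$, in the topology induced by the powers of $I$.
\end{defn}

Let $K$ be the kernel of $\partial:(BV)^0\to(BV)^1$. As the image of the transpose of this map, $J$ is the annihilator of $K$. Therefore $J+I^n$ is the annihilator of the subspace $K_n\subset K$ of elements involving only words of length less than $n$. Since $K=\bigcup K_n$, we get
\begin{equation}\label{eqn:complete}
\hat A_L=\hom_\Lambda(K,\Lambda)=\varprojlim_n F/(J+I^n).
\end{equation}
In particular, $J$ is closed.

\section{Dual pairs and the Koszul map}\label{sec:koszul}

Let $G=\oplus_iG_i$ satisfy $|G_i\cap L_j|=\delta_{ij}$, so that $\hom(G,L)=\oplus_i\Lambda P_i$ with $P_i\in G_i\cap L_i$ of degree $0$. Put $P=\sum P_i$ and $W=CW(G,G)$.

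\subsection{Construction of the map}
For a nonempty word $\bZ$ in $W$, define $\kappa(\bZ)\in\hat\cA_L$ by
$$\kappa(\bZ)(\bX)=\tau\big(m(\bZ\otimes P\otimes\bX)\big),$$
where $\tau:\hom(G,L)\to\Lambda$ sends each $P_i$ to $1$. This is a map of $\Bbbk$-bimodules, and $|\kappa(\bZ)|=|\bZ|'+1$. The series $\kappa(\bZ)$ is bounded because the operations are filtered. For $Z\in W^0$, the definition reads $\sum_km_k(Z,P,b,\dots,b)=P\,\kappa(Z)$.

\begin{prop}\label{prop:kappa}
$\kappa:W\to\cA_L$ is an $\AI$-homomorphism. That is,
\begin{equation}\label{eqn:hom}
\kappa(\partial\bZ)=d\kappa(\bZ)+\sum(-1)^{|\kappa(\bZ^{(1)})|}\,\kappa(\bZ^{(1)})\,\kappa(\bZ^{(2)}),
\end{equation}
where the sum runs over the cuts of $\bZ$ into two nonempty words.
\end{prop}

\begin{proof}
Apply $\tau$ to the $\AI$-relation for $\bZ\otimes P\otimes\bX$. The terms whose inner operation lies within $\bZ$ give $\kappa(\partial\bZ)(\bX)$. Those whose inner operation lies within $\bX$ give $(-1)^{|\bZ|'+1}\kappa(\bZ)(\partial\bX)=-d\kappa(\bZ)(\bX)$. The remaining terms are
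$$(-1)^{|\bZ^{(1)}|'}\,\tau\Big(m\big(\bZ^{(1)}\otimes m(\bZ^{(2)}\otimes P\otimes\bX^{(1)})\otimes\bX^{(2)}\big)\Big).$$
Such a term vanishes if $\bZ^{(1)}$ or $\bZ^{(2)}$ is empty, since $m(P\otimes\bX^{(i)})$ has positive degree. The others add up to minus the sum in \eqref{eqn:hom}, evaluated at $\bX$.
\end{proof}

\subsection{Generators and relations}
The following is in force until the end of Section \ref{sec:nbhd}.

\begin{assumption}\label{assume}
$G$ split-generates $L$, and $HW^{>0}(G,G)=0$.
\end{assumption}

We use two standard facts about $\AI$-algebras.
\begin{itemize}
\item There is a strictly unital $\AI$-structure on $H^*(W)$ with $m_1=0$, and a strictly unital quasi-isomorphism $H^*(W)\to W$ inducing the identity. Pulling modules back along it preserves their morphism complexes up to quasi-isomorphism \cite[Chapters 3 and 4]{LH}.
\item (Yoneda lemma, \cite[Section (2g)]{Sei}.) The natural map
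\begin{equation}\label{eqn:yoneda}
\hom(L',L)\longrightarrow\hom_W\big(\hom(G,L'),\hom(G,L)\big)
\end{equation}
is a quasi-isomorphism for $L'=G_i$.
\end{itemize}
The class of $L'$ for which \eqref{eqn:yoneda} is a quasi-isomorphism is closed under shifts, cones and summands, so it contains $L$.

By the first fact we may replace $W$ by $H^*(W)$, pulling back the bimodule $\hom(G,L)$ and the map $\kappa$. Thus $m_1=0$ on $W$, $W^{>0}=0$, and $W^0$ is the algebra $R:=HW^0(G,G)$. Define the augmentation $\varepsilon:R\to\Bbbk$ by $m_2(a,P)=\varepsilon(a)P$, so that $\varepsilon(a)$ is the constant term of $\kappa(a)$. Put $\fm=\ker\varepsilon$. For degree reasons, $\bar W=\fm\oplus W^{<0}$ is closed under all operations, and $m(\bZ\otimes P)=0$ for every word $\bZ$ in $\bar W$.

The complex $\bar BW=\oplus_{k\ge1}\bar W^{\otimes k}$ ends, in degrees $-2$ and $-1$, with
$$(\fm\otimes\fm)\oplus W^{-1}\stackrel{\partial}{\longrightarrow}\fm,\qquad c=\sum_\alpha a_\alpha\otimes a'_\alpha+e\ \longmapsto\ \sum_\alpha a_\alpha a'_\alpha .$$
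For such $c$, equation \eqref{eqn:hom} says
\begin{equation}\label{eqn:low}
\kappa\Big(\sum a_\alpha a'_\alpha\Big)=d\kappa(c)+\sum\kappa(a_\alpha)\kappa(a'_\alpha).
\end{equation}
Hence $\kappa:R\to F$ is multiplicative modulo $J$. As $\kappa(1)=1$ and $\kappa(\fm)\subset I$, it induces algebra homomorphisms
$$\bar\kappa_n:R/\fm^n\longrightarrow F/(J+I^n).$$
By \eqref{eqn:complete}, their inverse limit is a homomorphism $\hat\kappa$ from $\hat R=\varprojlim R/\fm^n$ to $\hat A_L$.

\begin{lemma}\label{lem:genrel}
\begin{enumerate}
\item[(i)] $\kappa$ induces an isomorphism $\fm/\fm^2\to I/(J+I^2)$.
\item[(ii)] For each $f\in J\cap I^2$ there are finitely many $a_\alpha,a'_\alpha\in\fm$ with
$$\sum a_\alpha a'_\alpha=0\qquad\text{and}\qquad f\equiv\sum\kappa(a_\alpha)\kappa(a'_\alpha)\mod IJ+JI .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lin$ for the linear part of a series. Let $E\subset\hat\cA_L$ be the span of all the variables, with differential $\lin\circ\, d$. The values of $\kappa$ on $\bar BW$ have no constant terms, so by \eqref{eqn:hom} the degree one map $\lin\circ\,\kappa:\bar BW\to E$ commutes with the differentials.

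For $L'=L$, the target of \eqref{eqn:yoneda} is $\hom_W(\Bbbk,\Bbbk)$. It is computed by the normalized cochains, which form the graded dual of $\Bbbk\oplus\bar BW$. The map \eqref{eqn:yoneda} sends $X\in V$ to the cochain $\bZ\mapsto\pm m(\bZ\otimes P\otimes X)$. Up to signs depending only on degree, it is thus the direct sum of the identity of $\Bbbk$ and the transpose of $\lin\circ\,\kappa$. Hence $\lin\circ\,\kappa$ is a quasi-isomorphism.

Statement (i) is the resulting isomorphism $H^{-1}(\bar BW)\to H^0(E)$.

For (ii), write $f=dg$. Since $f\in I^2$, the element $\lin g$ is a cycle of $E$. So there are a cycle $c=\sum a_\alpha\otimes a'_\alpha+e$ and an element $h\in E^{-2}$ such that $g'=g+\kappa(c)+dh$ has no linear part. Every word in $g'$ then begins or ends with one of the finitely many $x_i$, whence $dg'\in IJ+JI$. Since $c$ is a cycle, $\sum a_\alpha a'_\alpha=0$, and \eqref{eqn:low} gives $dg'=f-\sum\kappa(a_\alpha)\kappa(a'_\alpha)$.
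\end{proof}

\section{Neighborhoods of $L$ in the mirror}\label{sec:nbhd}

We now deduce the theorem from Lemma \ref{lem:genrel}, first for formal series and then for bounded ones.

\subsection{The formal neighborhood}

\begin{prop}\label{prop:formal}
Each $\bar\kappa_n$ is an isomorphism, and hence so is $\hat\kappa:\hat R\to\hat A_L$.
\end{prop}

\begin{proof}
Choose $z_1,\dots,z_s\in\fm$ lifting a basis of $\fm/\fm^2$, and $g_1,\dots,g_t\in J$ lifting a basis of $J/(J\cap I^2)$. (If $m_1=0$ on $V$, then $t=0$.) By Lemma \ref{lem:genrel}(i), the elements $\kappa(z_i)$ and $g_j$ lift a basis of $I/I^2$. Their composable words of length $k$ therefore lift a basis of $I^k/I^{k+1}$, so $F$ is the completed path algebra on these elements. Define an algebra homomorphism
$$\psi:F\to R/\fm^n,\qquad \psi(\kappa(z_i))=z_i,\quad\psi(g_j)=0 .$$
It is surjective since the $z_i$ span $\fm/\fm^2$, and it maps $I$ onto $\fm/\fm^n$.

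The composite $\bar\kappa_n\psi$ is the projection $F\to F/(J+I^n)$, as one sees on the generators. Consequently $\bar\kappa_n$ is surjective, its kernel is
$$N=\psi(J+I^n)=\psi(J)=\psi(J\cap I^2),$$
and $\psi(\kappa(a))\equiv a\bmod N$ for every $a\in\fm$.

Now let $f\in J\cap I^2$, and apply $\psi$ to the congruence in Lemma \ref{lem:genrel}(ii):
$$\psi(f)\equiv\sum\psi(\kappa(a_\alpha))\,\psi(\kappa(a'_\alpha))\equiv\sum a_\alpha a'_\alpha=0\mod \fm N+N\fm .$$
Thus $N=\fm N+N\fm$. Substituting this equality into itself gives $N=\sum_{i=0}^n\fm^iN\fm^{n-i}=0$.
\end{proof}

\begin{remark}\label{rmk:inverse}
The proof shows how to compute $\hat\kappa^{-1}(f)$: expand $f$ in the coordinates $\kappa(z_i),g_j$, and replace these by $z_i$ and $0$. Suppose that $t=0$, and that the $\kappa(z_i)$ have coefficients in $\Lambda_0$ and linear parts forming an invertible matrix over $\Lambda_0$. Then this change of coordinates and its inverse preserve boundedness, so bounded series in the $x_i$ correspond to bounded series in the $z_i$.
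\end{remark}

\subsection{The analytic neighborhood}

\begin{thm}\label{thm:main}
Under Assumption \ref{assume}, the inverse of the isomorphism $\hat\kappa$ embeds $A_L$ in the $\fm$-adic completion $\hat R$ of $HW^0(G,G)$. The image is a proper subalgebra if and only if $\dim_\Lambda\hat R=\infty$.
\end{thm}

\begin{proof}
The ideal $J$ is closed, and modulo $I^n$ each of its elements is a finite sum $\sum\lambda\,wf_jw'$. Hence the closure in Definition \ref{def:mc} is $J\cap\cA_L^0$, and $A_L$ is a subalgebra of $\hat A_L$. Proposition \ref{prop:formal} gives the embedding.

Recall from \eqref{eqn:complete} that $\hat A_L$ is the dual of $K$. If $K$ is finite dimensional, it lies in the span of finitely many words. Every functional on it is then the restriction of a polynomial, so $A_L=\hat A_L$. Otherwise, choose a basis $\beta_1,\beta_2,\dots$ of $K$, scaled to have coefficients in $\Lambda_0$. A bounded series takes bounded values on the $\beta_k$, so the functional $\beta_k\mapsto T^{-k}$ does not belong to $A_L$.
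\end{proof}

This completes the proof of Theorem \ref{thm:intro}. We add a comparison with the other description of the relations in \cite{H}. The sums $\sum\lambda\,wf_jw'$ with bounded coefficients form the ideal $d\cA_L^{-1}\subset J\cap\cA_L^0$. So there is always a surjection $H^0(\cA_L)\to A_L$.

\begin{prop}\label{prop:twoideals}
If each $f_j$ is a scalar multiple of a series with complex coefficients, then $H^0(\cA_L)=A_L$. This holds if $L$ is exact and its degree one generators have action zero, in particular if $L$ is exact and embedded.
\end{prop}

\begin{proof}
After rescaling the $Y_j$, which does not change $\cA_L^{-1}$, the map $\partial:(BV)^0\to(BV)^1$ has a complex matrix in the basis of words. Choose $\sigma:(BV)^1\to(BV)^0$ with a complex matrix such that $\partial\sigma\partial=\partial$. If $f=g\circ\partial\in J$ is bounded, then so is $f\circ\sigma$, and $f=f\circ\sigma\circ\partial=d(f\circ\sigma)$.

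For exact $L$, the area of a disk is the action of its output minus the actions of its inputs. If the $X_i$ have action zero, then all terms of $f_j$ carry the same power of $T$.
\end{proof}

The relations given in \cite{H} for tori, the nodal sphere and the conifold satisfy the first hypothesis of Proposition \ref{prop:twoideals}.

\section{Examples: cotangent bundles and plumbings}

These examples account for the form of Theorem \ref{thm:intro}(c). They are not used in its proof.

\subsection{Cotangent bundles of spheres}\label{subsec:cot}
Let $L$ be the zero section of $T^*S^n$ and $G$ a fiber. Assumption \ref{assume} holds because $G$ generates and $HW^*(G,G)\cong H_{-*}(\Omega S^n)$ \cite{Ab1,Ab2}.

For $n=1$ one has $R=\Lambda[Z^{\pm1}]$ and $\kappa(Z)=e^x$ \cite[Section 5.5]{H}. Remark \ref{rmk:inverse} with $z_1=Z-1$ identifies $A_L$ with the bounded series in $\Lambda[[Z-1]]$. For $n\ge2$ there are no variables of degree $0$, so $A_L=\hat A_L=\Lambda$ and the subalgebra is not proper.

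\subsection{A product of plumbings}\label{subsec:plumb}
We construct a pair satisfying all hypotheses of Theorem \ref{thm:intro} for which $H^0(\cA_L)\to\hat A_L$ is not injective.

Let $M'$ be the plumbing of two copies of $T^*S^4$ along the oriented $2$-cycle, with core $S=S'\cup S''$. Let $M''$ be the plumbing of two copies of $T^*S^2$ at one point, with core $Q=Q_0\cup Q_1$. In the standard gradings there is one generator of degree $1$ from each sphere to the other sphere in the same core. Let $G$ be the sum of the four products of cotangent fibers in $M'\times M''$. These are the cocores, so they generate \cite{CDGG,GPS}. The wrapped Floer cohomology of the fibers of each factor vanishes in positive degrees \cite[Theorem 1.1]{KL}, so $HW^{>0}(G,G)=0$ by the K\"unneth formula \cite{GPS}.

Put $S_0=S$, whose double points have action zero. Let $S_1$ be obtained by pushing $S'$ and $S''$ off themselves by small Morse functions with two critical points each, away from the double points. We choose the functions so that the actions of the two degree one generators of $S_1$ have a negative sum $-2\epsilon$, and the primitives so that each action is $-\epsilon$. Let
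$$L=(S_0\times Q_0)\cup(S_1\times Q_1).$$
It has four embedded components, which meet cleanly and are dual to those of $G$. We say that the components of $S_i\times Q_i$ have \emph{level} $i$. The generators of $V$ are in bijection with those of $HF(S,S)\otimes HF(Q,Q)$. By the K\"unneth formula and Hamiltonian invariance, $m_1=0$ on $V$, and $(V,m_2)$ is this graded tensor product. In particular $V^{<0}=0$ and $V^0=\Bbbk$.

Rescale each degree zero variable by $T^{-\text{action}}$, so that the $f_j$ become complex up to scalars. There are then variables $u_0,u_1$, coming from the double points of $S_0,S_1$ and of valuations $0,\epsilon$. There are also variables $p$ from level $0$ to level $1$, and $q$ from level $1$ to level $0$. Each letter stands for two arrows, one starting over $S'$ and one over $S''$, and paths are read from right to left. The tensor product structure gives the relations
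$$f_1=qp+\cdots,\qquad f_2=pq+\cdots,\qquad f_3=pu_0-u_1p+\cdots,\qquad f_4=qu_1-u_0q+\cdots,$$
where the dots stand for longer words.

Disks lift to the universal cover, in which $S$ unrolls into a chain of spheres. Hence all words in a given $f_j$ contain the same number of letters $u_0,u_1$. The omitted words in $f_1$ and $f_2$ are therefore higher powers of $qp$ and $pq$. Those in $f_3$ and $f_4$ have one letter $u_0$ or $u_1$ and at least three letters $p,q$, so they contain $qp$ or $pq$. It follows that $J$ contains the four quadratic parts, and that $qu_1^kp\equiv qpu_0^k\equiv0\bmod J$. Thus the bounded series
$$g=\sum_{k\ge0}T^{-k\epsilon}\,qu_1^kp$$
lies in $J$.

Fix a vertex of level $0$. For $f\in F$, let $\ell_k(f)$ be the sum of the coefficients of the paths from this vertex that have $k$ letters $u_0,u_1$ and exactly two letters $p,q$. Then $\ell_k(wf_jw')=0$ for $j=3,4$, because the two quadratic terms cancel. The same holds for $j=2$, because a path from level $0$ containing $pq$ has a third letter $p$ or $q$. Finally, $\ell_k(wf_1w')$ is $0$ or $1$, and it is $0$ unless $w,w'$ are powers of $u_0$. Since $u_0$ has valuation zero, the sequence $\ell_k(f)$ is bounded for every $f\in d\cA_L^{-1}$. But $\ell_k(g)=T^{-k\epsilon}$. Hence $g$ is nonzero in $H^0(\cA_L)$ and zero in $\hat A_L$.

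\begin{thebibliography}{CDGG}

\bibitem[Ab1]{Ab1} M.~Abouzaid, \emph{A cotangent fibre generates the Fukaya category}, Adv. Math. \textbf{228} (2011).

\bibitem[Ab2]{Ab2} M.~Abouzaid, \emph{On the wrapped Fukaya category and based loops}, J. Symplectic Geom. \textbf{10} (2012).

\bibitem[Bo]{Bo} M.~Booth, \emph{The derived deformation theory of a point}, arXiv:2009.01590.

\bibitem[CDGG]{CDGG} B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko, \emph{Geometric generation of the wrapped Fukaya category of Weinstein manifolds and sectors}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

\bibitem[Ch]{Ch} K.-T.~Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. \textbf{83} (1977).

\bibitem[CHL]{CHL} C.-H.~Cho, H.~Hong and S.-C.~Lau, \emph{Noncommutative homological mirror functor}, arXiv:1512.07128.

\bibitem[ES]{ES} B.~Eckmann and U.~Stammbach, \emph{On exact sequences in the homology of groups and algebras}, Illinois J. Math. \textbf{14} (1970).

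\bibitem[EkL]{EkL} T.~Ekholm and Y.~Lekili, \emph{Duality between Lagrangian and Legendrian invariants}, Geom. Topol. \textbf{27} (2023).

\bibitem[EtL]{EtL} T.~Etg\"u and Y.~Lekili, \emph{Koszul duality patterns in Floer theory}, Geom. Topol. \textbf{21} (2017).

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. \textbf{46}, 2009.

\bibitem[GPS]{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[H]{H} H.~Hong, \emph{Maurer-Cartan deformation of Lagrangians}, arXiv:2009.02850.

\bibitem[HLT]{HLT} H.~Hong, S.-C.~Lau and J.~Tan, \emph{Mirror functor for deformed preprojective algebras}, arXiv:2608.05764.

\bibitem[KL]{KL} D.~Karabas and S.~Lee, \emph{The wrapped Fukaya category of plumbings}, arXiv:2405.10783.

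\bibitem[LH]{LH} K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003.

\bibitem[Seg]{Seg} E.~Segal, \emph{The $A_\infty$ deformation theory of a point and the derived categories of local Calabi-Yaus}, J. Algebra \textbf{320} (2008).

\bibitem[Sei]{Sei} P.~Seidel, \emph{Fukaya categories and Picard-Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[St]{St} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965).

\end{thebibliography}

\end{document}
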